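\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\TT{{\mathbb T}}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\Prb{{\mathbb P}}
\def\UU{{\mathcal U}}
\def\la{\langle}
\def\ra{\rangle}
\def\grad{\nabla_h}
\def\dz{\partial_z}
\def\Vt{\widetilde V}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Invariant measures from the energy inequality]{Invariant Measures for the Three Dimensional Stochastic\\ Primitive Equations from the Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
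We give a short proof of the theorem of Glatt-Holtz, Kukavica, Vicol, and Ziane that the Markov semigroup of the 3D stochastic Primitive Equations is Feller on $H^1$ and has an ergodic invariant measure. The only moment bound used is the energy inequality. We also give short proofs of their regularity theorems in a stronger form: every invariant measure has an algebraic moment in $H^3$, and is carried by $C^\infty$ when the noise is smooth.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The Primitive Equations govern flows in the ocean and the atmosphere on scales where the vertical momentum balance is hydrostatic. When the flow is driven by a force that is white in time, its statistical equilibria are the invariant measures of a Markov semigroup. This paper concerns the existence and the smoothness of these measures.

The analysis of the deterministic equations goes back to Lions, Temam, and Wang~\cite{LTW}. Strong solutions were constructed locally in time in~\cite{GMR}, and globally in~\cite{CT,Kob,KZ}. The stochastic equations are globally well-posed in $H^1$ by~\cite{GH} for additive noise and by~\cite{DGT,DGTZ} for multiplicative noise.

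Starting from the latter result, Glatt-Holtz, Kukavica, Vicol, and Ziane~\cite{GKVZ} proved that the semigroup is Feller on $H^1$ and has an ergodic invariant measure. Their Feller property rests on four successive moment bounds, linked by three families of stopping times. For tightness they establish a logarithmic moment in $H^2$, by coupling the evolutions of $\|v\|_{L^{14}}$, $\|\dz v\|_{L^6}$, and $\|\nabla v\|_{L^2}$. Both parts require estimates on the pressure and It\^o formulas in $L^p$.

The Feller property was later obtained for a more general model in~\cite{AHHS}, again from global a priori bounds in $H^1$. The later results on invariant measures that we know of concern special classes of noise. Random attractors are used in~\cite{ZZ} for linear multiplicative noise. For non-degenerate noise, uniqueness is addressed in~\cite{DZZ,Ag}, and~\cite{Ag} also proves higher Sobolev regularity of invariant measures. For a class of degenerate additive noises, a spectral gap is proven in~\cite{LLL}, with a Lyapunov function involving $\|v\|_{L^8}$, $\|\dz v\|_{L^4}$, and $\|\nabla v\|_{L^2}$.

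We show that the existence theorem of~\cite{GKVZ} needs no moment bound beyond the energy inequality. The proof has two ingredients. First, the growth of the distance between two solutions is controlled by \emph{one} of them. This holds in $L^2$, and it holds in $H^1$ for as long as the distance is small. To prove continuity at a given datum, it is therefore enough to know that the solution with that datum is strong. No bound that is uniform in the data is needed. Second, we keep $H^1$ as the phase space but run the Kryloff--Bogoliubov argument in the $L^2$ metric. Balls of $H^1$ are compact in this metric, so the energy inequality gives tightness. The Borel sets, and with them the notion of an invariant measure, do not change.

Both ingredients have precedents. The one-sided $L^2$ bound is the usual uniqueness estimate for these equations, cf.~\cite{CT,Ju}, and a quantitative stochastic version appears in~\cite{LLL}. We combine it with the exponential weight of Schmalfuss~\cite{Sch}. An $H^1$ phase space with the $L^2$ metric was used by Coti Zelati, Glatt-Holtz, and Trivisa~\cite{CGT} for one-dimensional compressible flow, and the idea is close to the weak Feller method of Maslowski and Seidler~\cite{MS}. Our contribution is to observe that these tools make all the higher moment bounds unnecessary for existence.

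For regularity we divide differential inequalities by a power of the unknown. This device is due to Foias, Guillop\'e, and Temam~\cite{FGT}, and was applied to the stochastic Navier--Stokes equations in~\cite{Od,Rom}. The $H^1$ estimate for the Primitive Equations is critical, so that one division does not suffice. We estimate $\dz v$ first, as in~\cite{CT,KZ}, and then divide twice. Neither the pressure nor an $L^p$ energy estimate enters the argument.

\subsection{The stochastic Primitive Equations}
The setting is that of~\cite{GKVZ}. For $(x,z)\in\TT^3=\TT^2\times(\RR/2\mathbb Z)$, the horizontal velocity $v=(v_1,v_2)$, the vertical velocity $w$, and the pressure $p$ obey
\begin{align}
&dv+(-\Delta v+v\cdot\grad v+w\dz v+\grad p)\,dt=\sigma(v)\,dW,\label{eq:PE:1}\\
&\grad\cdot v+\dz w=0,\qquad \dz p=0,\qquad w|_{z=0}=0,\label{eq:PE:2}
\end{align}
where $\grad=(\partial_1,\partial_2)$. Here $W$ is a cylindrical Brownian motion on a separable Hilbert space $\UU$, defined on a fixed stochastic basis. With $Mf=\frac12\int_{-1}^1f\,dz$, let
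\[
H=\Big\{v\in L^2(\TT^3;\RR^2):\ \grad\cdot Mv=0,\ \int_{\TT^3}v=0\Big\},\qquad V_m=H\cap H^m(\TT^3),\qquad V=V_1 .
\]
We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the inner product of $L^2$. We set $A=-\Delta$ and $\|v\|_m=\|A^{m/2}v\|$, with $\|v\|_m=\infty$ for $v\in H\setminus V_m$. The first eigenvalue of $A$ on $H$ is $\lambda_1>0$. For $v\in V$ define
\[
w(v)=-\int_0^z\grad\cdot v\,dz',\qquad U(v)=(v,w(v)).
\]
The field $U(v)$ is periodic and divergence free. With $B(u,v)=U(u)\cdot\nabla v$, and with $\mathcal P_H$ the orthogonal projection onto $H$, the system becomes
\begin{align}
dv+\big(Av+\mathcal P_HB(v,v)\big)\,dt=\sigma(v)\,dW,\qquad v(0)=v_0.\label{eq:PE}
\end{align}

\begin{remark}[\bf Neumann boundary conditions]
The problem on $\TT^2\times(0,1)$, with $\dz v=0$ and $w=0$ at the top and the bottom, corresponds by reflection to data and noise that are even in $z$. All statements and proofs below remain valid when $H$ is replaced by its subspace of even functions.
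\end{remark}

\subsection{Assumptions on the noise and well-posedness}
We also write $\|\sigma(v)\|_m$ for the Hilbert--Schmidt norm in $L_2(\UU,V_m)$. Throughout the paper we assume that $\sigma$ maps $V_j$ into $L_2(\UU,V_j)$, with
\begin{align}
\|\sigma(u)-\sigma(v)\|_j\le C\|u-v\|_j,\qquad u,v\in V_j,\quad j=0,1,2,\label{eq:Lip}
\end{align}
and that for some $C_\sigma>0$ and $0\le\eps_\sigma<2\lambda_1$
\begin{align}
\|\sigma(v)\|^2\le C_\sigma+\eps_\sigma\|v\|^2,\qquad v\in H.\label{eq:small}
\end{align}
Both conditions are assumed in~\cite{GKVZ}, the second with $\eps_\sigma$ small. The additional bounds imposed there on $\sigma(v)$ in $L^{14}$ and on $\dz\sigma(v)$ in $L^6$ are not needed here.

The semigroup is defined by means of the following result of~\cite{DGT,DGTZ}, which is also the starting point of~\cite{GKVZ}, where it is quoted as Theorem~1.3.

\begin{theorem}[\bf Strong pathwise solutions]\label{thm:wp}
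Assume \eqref{eq:Lip}. For each $v_0\in V$, equation \eqref{eq:PE} has a pathwise unique adapted solution $v=v(\cdot,v_0)$ such that, almost surely,
\begin{align}
v\in C([0,T];V)\cap L^2(0,T;V_2)\quad\text{for all }T>0.\label{eq:class}
\end{align}
\end{theorem}

This qualitative statement is the only result on the Primitive Equations that we quote. None of the estimates in its proof are used.

\subsection{The Markov semigroup and invariant measures}
For a bounded Borel function $\phi$ on $V$, let $P_t\phi(v_0)=\EE\,\phi(v(t,v_0))$. As usual, pathwise uniqueness gives the Markov property $P_{t+s}=P_tP_s$. A Borel probability measure $\mu$ on $V$ is \emph{invariant} if $\int P_t\phi\,d\mu=\int\phi\,d\mu$ for all such $\phi$ and all $t\ge0$. The \emph{ergodic} invariant measures are exactly the extreme points of the convex set of invariant measures~\cite[Proposition~3.2.7]{DZ}.

Let $\Vt$ denote the set $V$ equipped with the $L^2$ distance. This metric space is separable, but not complete.

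\begin{theorem}[\bf Feller property in two topologies]\label{thm:Feller}
For each $t\ge0$, the operator $P_t$ maps $C_b(V)$ into itself, and it maps $C_b(\Vt)$ into itself.
\end{theorem}

\subsection{Main results}
Constants denoted by $C$ depend only on the torus, on $\sigma$, and on the Sobolev index under consideration.

\begin{theorem}[\bf Existence of an ergodic invariant measure]\label{thm:existence}
Under \eqref{eq:Lip} and \eqref{eq:small}, the Feller semigroup $P_t$ has an ergodic invariant probability measure on $V$.
\end{theorem}

\begin{theorem}[\bf Regularity of invariant measures]\label{thm:regularity}
Under \eqref{eq:Lip} and \eqref{eq:small}, every invariant measure $\mu$ satisfies
\[
\int_V\|v\|_2^{2/5}\,d\mu(v)\le C .
\]
\end{theorem}

\begin{theorem}[\bf Higher regularity of invariant measures]\label{thm:higher}
Under \eqref{eq:Lip} and \eqref{eq:small}, every invariant measure $\mu$ satisfies $\int_V\|v\|_3^{2/11}\,d\mu(v)\le C$. Consequently
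\begin{align}
\int_V\log\Big(1+\|\nabla(|v|^7)\|^2+\|\nabla(|\dz v|^3)\|^2+\|v\|_{H^3}^2\Big)\,d\mu(v)<\infty.\label{eq:log}
\end{align}
If in addition
\begin{align}
\|\sigma(v)\|_m\le C_m(1+\|v\|_m),\qquad v\in V_m,\label{eq:growth}
\end{align}
for every integer $m\ge3$, then $\mu(H\cap C^\infty(\TT^3))=1$.
\end{theorem}

Theorems~\ref{thm:Feller} and~\ref{thm:existence} contain Theorems~1.5 and~1.6 of~\cite{GKVZ}. The bound \eqref{eq:log} contains Theorems~1.7 and~1.9 of that paper, which reach $H^{2+1/42}$. The last assertion of Theorem~\ref{thm:higher} confirms, under \eqref{eq:growth}, the smoothness conjectured there.

\medskip
{\bf Organization of the paper.} Section~\ref{sec:energy} collects two product inequalities and the energy bound. Theorem~\ref{thm:Feller} is proven in Section~\ref{sec:Feller}, and Theorem~\ref{thm:existence} in Section~\ref{sec:existence}. Sections~\ref{sec:regularity} and~\ref{sec:higher} contain the proofs of Theorems~\ref{thm:regularity} and~\ref{thm:higher}, and play no role in the existence proof.

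\section{Energy bounds}\label{sec:energy}

For $f\in H^1(\TT^3)$ we abbreviate
\[
[f]=\|f\|^{1/2}\|f\|_{H^1}^{1/2}.
\]
If $f$ has zero mean, then $[f]^2\le C\|f\|\|\nabla f\|$. In particular $[\nabla v]^4$ is comparable to $\|v\|_1^2\|v\|_2^2$, and \eqref{eq:class} shows that every solution obeys
\begin{align}
\int_0^T[\nabla v]^4\,dt<\infty\quad\text{a.s., for all }T>0.\label{eq:finite}
\end{align}
The inequalities in the next lemma are standard, cf.~\cite{GMR,CT}.

\begin{lemma}[\bf Anisotropic product bounds]\label{lem:product}
For functions on $\TT^3$ we have
\begin{align}
\int|f||g||h|&\le C\big(\|f\|+\|f\|^{1/2}\|\dz f\|^{1/2}\big)[g][h],\label{eq:tri}\\
\|fg\|&\le C\big([f]+[\dz f]\big)[g],\label{eq:bi}
\end{align}
whenever the norms on the right are finite. For $u,v\in V_2$ we have $\la B(v,u),u\ra=0$ and
\begin{align}
|\la B(u,v),u\ra|&\le C[\nabla v]\,\|u\|^{1/2}\|u\|_1^{3/2},\label{eq:B0}\\
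\|B(u,v)\|&\le C[\nabla u][\nabla v].\label{eq:B1}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
In mixed norms, the norm in $z$ is taken first. The two-dimensional Ladyzhenskaya inequality, applied to $x\mapsto\|g(x,\cdot)\|_{L^2_z}$, gives $\|g\|_{L^4_xL^2_z}\le C[g]$. The one-dimensional bound $\|f\|_{L^\infty_z}^2\le\|f\|_{L^2_z}^2+2\|f\|_{L^2_z}\|\dz f\|_{L^2_z}$ then gives
\[
\|f\|_{L^2_xL^\infty_z}\le C\big(\|f\|+\|f\|^{1/2}\|\dz f\|^{1/2}\big),\qquad
\|f\|_{L^4_xL^\infty_z}\le C\big([f]+[\dz f]\big).
\]
H\"older's inequality yields \eqref{eq:tri} and \eqref{eq:bi}. Directly from the definition of $w(u)$,
\begin{align}
\|U(u)\|_{H^j}+\|\dz U(u)\|_{H^j}\le C\|u\|_{j+1},\qquad j=0,1.\label{eq:U}
\end{align}
Taking $f=U(u)$, $g=\nabla v$, and $h=u$, we obtain \eqref{eq:B0} and \eqref{eq:B1}. The cancellation holds for smooth fields because $\nabla\cdot U(v)=0$, and extends to $V_2$ by \eqref{eq:B1}.
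\end{proof}

We use the It\^o formula of~\cite{KR} for the triple $V\subset H\subset V'$. It states that if $dy=f\,dt+g\,dW$, where $y,f,g$ are progressively measurable and almost surely square integrable in time with values in $V$, $V'$, and $L_2(\UU,H)$ respectively, then
\[
d\|y\|^2=\big(2\la f,y\ra+\|g\|^2\big)\,dt+2\la y,g\,dW\ra .
\]
Let $S$ be a scalar Fourier multiplier whose symbol is real, even in each component of the frequency $k$, and $O(|k|)$. By \eqref{eq:class}, \eqref{eq:finite}, and \eqref{eq:B1}, the drift in \eqref{eq:PE} lies in $L^2(0,T;H)$ almost surely. The formula thus applies to $y=Sv$, and reads
\begin{align}
d\|Sv\|^2+2\|Sv\|_1^2\,dt=\big(\|S\sigma(v)\|^2-2\la B(v,v),S^2v\ra\big)\,dt+2\la Sv,S\sigma(v)\,dW\ra.\label{eq:Ito}
\end{align}
It applies in the same way to the difference of two solutions.

We never need to estimate a stochastic integral, so we suppress them in the notation. For a real It\^o process $dZ=a\,dt+b\,dW$ with deterministic initial value, and nonnegative processes $F$ and $G$, we write
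\[
dZ+G\,dt\preceq F\,dt
\]
when $a+G\le F$ for almost every $(t,\omega)$. This relation has two consequences. If $Z\ge0$, then localization and Fatou's lemma give
\begin{align}
\EE Z(\tau)+\EE\int_0^\tau G\,dt\le Z(0)+\EE\int_0^\tau F\,dt\label{eq:rule:E}
\end{align}
for every bounded stopping time $\tau$. If $Z\ge1$, then It\^o's formula for the increasing concave function $r\mapsto1-1/r$ gives
\begin{align}
d\Big(1-\frac1Z\Big)+\frac G{Z^2}\,dt\preceq\frac F{Z^2}\,dt.\label{eq:rule:div}
\end{align}

\begin{lemma}[\bf The energy inequality]\label{lem:energy}
There is a constant $C_*$ such that, for all $v_0\in V$ and $T>0$,
\begin{align}
\EE\int_0^T\|v(t,v_0)\|_1^2\,dt\le C_*\big(\|v_0\|^2+T\big).\label{eq:energy}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Take $S=I$ in \eqref{eq:Ito}. The nonlinear term vanishes, and \eqref{eq:small} gives
\[
d\|v\|^2+(2-\eps_\sigma/\lambda_1)\|v\|_1^2\,dt\preceq C_\sigma\,dt .
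\]
Now apply \eqref{eq:rule:E} with $\tau=T$.
\end{proof}

\section{Feller property}\label{sec:Feller}

One estimate covers both topologies. Its essential feature is that $\Gamma$ below does not depend on $\tilde v_0$.

\begin{lemma}[\bf Stability of a fixed solution]\label{lem:stability}
There is $\delta_0>0$ with the following property. For each $v_0\in V$ and $T>0$ there is an almost surely finite random variable $\Gamma$ such that
\begin{align}
\Prb\Big(\sup_{t\le T}\|v(t,\tilde v_0)-v(t,v_0)\|_j\ge\delta\Big)\le\Prb(\Gamma>R)+\frac{e^R}{\delta^2}\|\tilde v_0-v_0\|_j^2\label{eq:stability}
\end{align}
for all $\tilde v_0\in V$, $j\in\{0,1\}$, $\delta\in(0,\delta_0]$, and $R>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:Feller}]
Let $j\in\{0,1\}$, and let $v_0^n,v_0\in V$ satisfy $\|v_0^n-v_0\|_j\to0$. Put $\tilde v_0=v_0^n$ in \eqref{eq:stability}, let $n\to\infty$, and then let $R\to\infty$. We find that $\|v(t,v_0^n)-v(t,v_0)\|_j\to0$ in probability. Hence $P_t\phi(v_0^n)\to P_t\phi(v_0)$ for every bounded $\phi\colon V\to\RR$ that is continuous with respect to $\|\cdot\|_j$.
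\end{proof}

Since \eqref{eq:stability} is uniform in $t\le T$ and the paths are continuous, $P_t\phi(v_0)$ is in fact jointly continuous on $[0,\infty)\times V$ for $\phi\in C_b(V)$. It is therefore jointly measurable for every bounded Borel $\phi$, which justifies the time averages taken below.

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
Let $v$ and $\tilde v$ be the two solutions, and set
\[
u=\tilde v-v,\qquad \beta=B(\tilde v,\tilde v)-B(v,v)=B(u,v)+B(v,u)+B(u,u).
\]
The It\^o formula for $A^{j/2}u$ and the Lipschitz condition \eqref{eq:Lip} give
\begin{align}
d\|u\|_j^2+2\|u\|_{j+1}^2\,dt\preceq\big(2|\la\beta,A^ju\ra|+C\|u\|_j^2\big)\,dt.\label{eq:diff}
\end{align}
The last two terms of $\beta$ are orthogonal to $u$. Thus \eqref{eq:B0} and \eqref{eq:B1} yield, respectively,
\begin{align*}
|\la\beta,u\ra|&\le C[\nabla v]\,\|u\|^{1/2}\|u\|_1^{3/2},\\
|\la\beta,Au\ra|&\le C[\nabla v]\,\|u\|_1^{1/2}\|u\|_2^{3/2}+C_0\|u\|_1\|u\|_2^2 .
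\end{align*}
Let $\delta_0=1/(2C_0)$ and $\tau=\inf\{t\ge0:\|u(t)\|_j\ge\delta\}$. For $t<\tau$ and either value of $j$, Young's inequality gives
\[
|\la\beta,A^ju\ra|\le\|u\|_{j+1}^2+C[\nabla v]^4\|u\|_j^2 .
\]
Insert this in \eqref{eq:diff}. With $\gamma(t)=C\int_0^t(1+[\nabla v]^4)\,ds$ and $C$ large enough, we obtain
\[
d\big(e^{-\gamma}\|u\|_j^2\big)\preceq0\quad\text{up to time }\tau .
\]
The variable $\Gamma=\gamma(T)$ involves only $v$, and is finite by \eqref{eq:finite}. Applying \eqref{eq:rule:E} to the process stopped at $\tau$, we conclude that
\[
e^{-R}\delta^2\,\Prb(\tau\le T,\ \Gamma\le R)\le\EE\Big(e^{-\gamma(T\wedge\tau)}\|u(T\wedge\tau)\|_j^2\Big)\le\|u(0)\|_j^2 .
\]
Since $\{\tau\le T\}$ is the event on the left side of \eqref{eq:stability}, the lemma follows.
\end{proof}

\section{Existence of an invariant measure}\label{sec:existence}

The following standard observation transfers bounds on time averages to invariant measures; a similar truncation is used in~\cite[Section~5]{GKVZ}.

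\begin{lemma}[\bf From time averages to invariant measures]\label{lem:average}
Let $f\colon V\to[0,\infty]$ be Borel, and suppose that
\[
\limsup_{T\to\infty}\frac1T\,\EE\int_0^Tf(v(t,v_0))\,dt\le c\quad\text{for every }v_0\in V.
\]
Then $\int f\,d\mu\le c$ for every invariant measure $\mu$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
By invariance, for $R>0$ and $n\ge1$,
\[
\int(f\wedge R)\,d\mu=\int\Big(\frac1n\int_0^nP_t(f\wedge R)\,dt\Big)\,d\mu .
\]
The integrand on the right is at most $R$, and its upper limit as $n\to\infty$ is at most $c$. The reverse Fatou lemma gives $\int(f\wedge R)\,d\mu\le c$. Now let $R\to\infty$.
\end{proof}

We also recall that on a separable metric space, weak convergence of Borel probability measures is metrizable, and every tight family is relatively compact~\cite[Theorems~5.1 and~6.8]{Bil}. This direction of Prokhorov's theorem does not require completeness.

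\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Every closed ball of $V$ is compact in $\Vt$, by Rellich's theorem and the weak lower semicontinuity of the norm. Since every open subset of $V$ is a countable union of closed balls, and the identity $V\to\Vt$ is continuous, the two spaces have the same Borel sets. By Chebyshev's inequality, the family $\mathcal K$ of probability measures $\nu$ with
\[
\int\|v\|_1^2\,d\nu(v)\le C_*
\]
is tight on $\Vt$. It is therefore relatively compact for weak convergence on $\Vt$.

Define $\mu_T$ by $\int\phi\,d\mu_T=\frac1T\int_0^TP_s\phi(0)\,ds$. The energy inequality \eqref{eq:energy} with $v_0=0$ says that $\mu_T\in\mathcal K$. Thus, along some sequence $T_n\to\infty$, the measures $\mu_{T_n}$ converge weakly on $\Vt$ to a probability measure $\mu$. If $\phi\in C_b(\Vt)$ and $t\ge0$, then $P_t\phi\in C_b(\Vt)$ by Theorem~\ref{thm:Feller}, and so
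\[
\int(P_t\phi-\phi)\,d\mu=\lim_{n\to\infty}\frac1{T_n}\Big(\int_{T_n}^{T_n+t}P_s\phi(0)\,ds-\int_0^tP_s\phi(0)\,ds\Big)=0 .
\]
Bounded continuous functions determine Borel measures on a metric space. The identity therefore holds for every bounded Borel function on $\Vt$, that is, on $V$. Hence $\mu$ is invariant.

The set $\mathcal I$ of invariant measures is now known to be nonempty, and it is convex. It is closed under weak convergence on $\Vt$ by Theorem~\ref{thm:Feller}, and it is contained in $\mathcal K$ by Lemmas~\ref{lem:energy} and~\ref{lem:average}. Thus $\mathcal I$ is a compact convex subset of the space of finite signed measures, with the Hausdorff locally convex topology induced by $C_b(\Vt)$. By the Krein--Milman theorem it has an extreme point, which is an ergodic invariant measure.
\end{proof}

\section{Regularity of invariant measures}\label{sec:regularity}

Along a solution $v=v(\cdot,v_0)$ we write $X_m=1+\|v\|_m^2\in[1,\infty]$.

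\begin{theorem}[\bf Moments in $H^2$]\label{thm:H2}
For all $v_0\in V$ and $T>0$,
\[
\EE\int_0^TX_2^{1/5}\,dt\le C\big(1+\|v_0\|^2+T\big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
Combine Theorem~\ref{thm:H2} with Lemma~\ref{lem:average}, applied to the lower semicontinuous function $f(v)=\|v\|_2^{2/5}$.
\end{proof}

For the proof of Theorem~\ref{thm:H2} we set
\[
X=X_1,\qquad\bar X=\|v\|_2^2,\qquad Y=1+\|\dz v\|^2,\qquad\bar Y=\|\nabla\dz v\|^2 .
\]
Note that $1\le Y\le X$, and that $\|\sigma(v)\|_1^2\le CX$ by \eqref{eq:Lip}.

\subsection{Bounds for \texorpdfstring{$Y$}{Y}}
For smooth $v$, integration by parts and $\nabla\cdot U(v)=0$ give
\[
\la B(v,v),-\dz^2v\ra=\la\dz v\cdot\grad v-(\grad\cdot v)\dz v,\dz v\ra .
\]
We apply \eqref{eq:tri} with $f=\grad v$ and $g=h=\dz v$, and then Young's inequality, to get
\[
|\la B(v,v),\dz^2v\ra|\le C\big(X^{1/2}+X^{1/4}\bar Y^{1/4}\big)Y^{1/2}\bar Y^{1/2}\le\tfrac12\bar Y+CXY^2 .
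\]
This bound extends to $v\in V_2$ by density. Hence \eqref{eq:Ito}, with $S$ of symbol $|k_3|$, yields
\begin{align}
dY+\bar Y\,dt\preceq CXY^2\,dt.\label{eq:Y}
\end{align}

\subsection{Bounds for \texorpdfstring{$X$}{X}}
Use \eqref{eq:bi} with $f=v$ for the term $v\cdot\grad v$, and with $f=w(v)$ for the term $w(v)\dz v$. In view of \eqref{eq:U}, this gives $\|B(v,v)\|\le C([v]+[\dz v])[\nabla v]$. Since $[v]^4\le CX^2$ and $[\dz v]^4\le CX\bar Y$, we obtain
\[
|\la B(v,v),Av\ra|\le C\big([v]+[\dz v]\big)X^{1/4}\bar X^{3/4}\le\tfrac12\bar X+CX^2(X+\bar Y).
\]
By \eqref{eq:Ito} with $S=A^{1/2}$, there is thus a constant $K\ge1$ such that
\begin{align}
dX+\bar X\,dt\preceq KX^2(X+\bar Y)\,dt.\label{eq:X}
\end{align}

\subsection{Coupled bounds for \texorpdfstring{$X$ and $Y$}{X and Y}}

\begin{proof}[Proof of Theorem~\ref{thm:H2}]
Applying \eqref{eq:rule:div} to \eqref{eq:X}, we find
\[
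d\Big(1-\frac1X\Big)+\frac{\bar X}{X^2}\,dt\preceq K(X+\bar Y)\,dt .
\]
Add $K$ times \eqref{eq:Y}, so that $\bar Y$ cancels. The process $Z=KY+1-1/X$ satisfies $1\le Y\le Z\le(K+1)X$ and
\[
dZ+\frac{\bar X}{X^2}\,dt\preceq CXZ^2\,dt .
\]
A second application of \eqref{eq:rule:div} leaves only $CX$ on the right side. By \eqref{eq:rule:E} and \eqref{eq:energy},
\[
\frac1{(K+1)^2}\,\EE\int_0^T\frac{\bar X}{X^4}\,dt\le\EE\int_0^T\frac{\bar X}{X^2Z^2}\,dt\le1+C\,\EE\int_0^TX\,dt\le C\big(1+\|v_0\|^2+T\big).
\]
Finally, Young's inequality gives $X_2^{1/5}\le1+(\bar XX^{-4})^{1/5}X^{4/5}\le1+\bar XX^{-4}+X$, and the theorem follows.
\end{proof}

\section{Higher regularity of invariant measures}\label{sec:higher}

From $H^2$ on, one division gains one derivative.

\begin{theorem}[\bf Higher moments]\label{thm:Hm}
Let $m\ge2$ be an integer for which \eqref{eq:growth} holds, and let $q\ge1$. Suppose that
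\begin{align}
\EE\int_0^TX_m^{1/q}\,dt\le C\big(1+\|v_0\|^2+T\big)\quad\text{for all }v_0\in V,\ T>0.\label{eq:Mm}
\end{align}
Then \eqref{eq:Mm} also holds with $(m,q)$ replaced by $(m+1,2q+1)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
For $m=2$, condition \eqref{eq:growth} follows from \eqref{eq:Lip}, and \eqref{eq:Mm} holds with $q=5$ by Theorem~\ref{thm:H2}. Thus \eqref{eq:Mm} holds for $(m,q)=(3,11)$, and Lemma~\ref{lem:average} gives $\int\|v\|_3^{2/11}d\mu\le C$. Since $H^3\subset W^{1,\infty}$, we have
\[
\|\nabla(|v|^7)\|\le C\|v\|_3^7,\qquad\|\nabla(|\dz v|^3)\|\le C\|v\|_3^3 .
\]
The integrand in \eqref{eq:log} is therefore at most $C(1+\|v\|_3^{2/11})$. If \eqref{eq:growth} holds for all $m$, then by induction and Lemma~\ref{lem:average} a positive power of each norm $\|v\|_m$ is $\mu$-integrable. Hence $\mu(\bigcap_mV_m)=1$.
\end{proof}

Our solutions are only known to satisfy \eqref{eq:class}, so we prove Theorem~\ref{thm:Hm} with truncated derivatives. For an integer $N\ge1$, let $\Lambda$ be the Fourier multiplier with the bounded symbol
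\[
\lambda(k)=\min(|k|,N)^{m-1}.
\]

\begin{lemma}[\bf Bounds for truncated derivatives]\label{lem:Lambda}
Assume \eqref{eq:growth} for the given $m$. For $v\in V_2$, and with $C$ independent of $N$,
\[
\|\Lambda B(v,v)\|\le C[\nabla v][\nabla\Lambda v],\qquad\|\Lambda\sigma(v)\|_1\le C\big(1+\|\Lambda v\|_1\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Lambda}]
For a scalar function $f$, let $f^\sharp$ be the function with Fourier coefficients $|\hat f(k)|$. Since $\lambda(k+l)\le2^{m-1}(\lambda(k)+\lambda(l))$, Plancherel's theorem gives
\[
\|\Lambda(fg)\|\le2^{m-1}\big(\|(\Lambda f)^\sharp g^\sharp\|+\|f^\sharp(\Lambda g)^\sharp\|\big).
\]
Passing from $f$ to $f^\sharp$ changes neither $[f]$ nor $[\dz f]$. Therefore \eqref{eq:bi} implies
\begin{align}
\|\Lambda B(v,v)\|\le C\big([\Lambda U]+[\dz\Lambda U]\big)[\nabla v]+C\big([U]+[\dz U]\big)[\nabla\Lambda v],\label{eq:Leibniz}
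\end{align}
where $U=U(v)$. By \eqref{eq:U} we have $[U]+[\dz U]\le C[\nabla v]$. Next, let $\Lambda_h$ be the multiplier with symbol $\lambda(k_1,k_2,0)\le\lambda(k)$. Then
\[
\Lambda w(v)=(I-M)w(\Lambda v)+Mw(\Lambda_hv),
\]
because the two sides have the same $z$-derivative and the same vertical mean. Applying \eqref{eq:U} to $\Lambda v$ and to $\Lambda_hv$, we get $[\Lambda U]+[\dz\Lambda U]\le C[\nabla\Lambda v]$. The first bound now follows from \eqref{eq:Leibniz}.

For the second bound we split $v$, as in nonlinear interpolation~\cite{Tar}. Let $v_N$ be the part of $v$ with frequencies $|k|\le N$. By \eqref{eq:growth} and \eqref{eq:Lip},
\[
\|\Lambda\sigma(v)\|_1\le\|\sigma(v_N)\|_m+N^{m-1}\|\sigma(v)-\sigma(v_N)\|_1\le C\big(1+\|v_N\|_m+N^{m-1}\|v-v_N\|_1\big).
\]
It remains to note that $\|\Lambda v\|_1^2=\|v_N\|_m^2+N^{2m-2}\|v-v_N\|_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hm}]
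Let $G_N=1+\|\Lambda v\|_1^2$ and $\bar G_N=\|\Lambda v\|_2^2$. By Lemma~\ref{lem:Lambda}, we have $\|\Lambda\sigma(v)\|_1^2\le CG_N$ and
\[
|\la B(v,v),A\Lambda^2v\ra|\le C[\nabla v]\,G_N^{1/4}\bar G_N^{3/4}\le\tfrac12\bar G_N+C[\nabla v]^4G_N .
\]
Thus \eqref{eq:Ito} with $S=A^{1/2}\Lambda$ gives
\[
dG_N+\bar G_N\,dt\preceq C\big(1+[\nabla v]^4\big)G_N\,dt .
\]
Let $\tau_R=T\wedge\inf\{t\ge0:\int_0^t[\nabla v]^4ds\ge R\}$. Using \eqref{eq:rule:div}, \eqref{eq:rule:E}, and $G_N\le X_m$, we obtain
\[
\EE\int_0^{\tau_R}\frac{\bar G_N}{X_m^2}\,dt\le1+C\,\EE\int_0^{\tau_R}\frac{1+[\nabla v]^4}{G_N}\,dt .
\]
Here $X_m$ is finite for almost every $(t,\omega)$, by \eqref{eq:Mm}. As $N\to\infty$ we have $G_N\uparrow X_m$ and $\bar G_N\uparrow\|v\|_{m+1}^2$. We pass to the limit by monotone convergence on the left. On the right we use dominated convergence, which is allowed because $G_N\ge1$ and $\int_0^{\tau_R}[\nabla v]^4dt\le R$. Since $m\ge2$, the limiting integrand on the right obeys
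\[
\frac{1+[\nabla v]^4}{X_m}\le\frac{CX_1X_2}{X_m}\le CX_1 .
\]
By \eqref{eq:finite}, $\tau_R\uparrow T$ almost surely as $R\to\infty$. Together with \eqref{eq:energy}, this gives
\[
\EE\int_0^T\frac{X_{m+1}}{X_m^2}\,dt\le1+T+C\,\EE\int_0^TX_1\,dt\le C\big(1+\|v_0\|^2+T\big).
\]
Finally, by Young's inequality,
\[
X_{m+1}^{1/(2q+1)}=\Big(\frac{X_{m+1}}{X_m^2}\Big)^{1/(2q+1)}\big(X_m^{1/q}\big)^{2q/(2q+1)}\le\frac{X_{m+1}}{X_m^2}+X_m^{1/q}.
\]
The last two displays and \eqref{eq:Mm} complete the proof.
\end{proof}

\end{document}
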